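\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Domino tilings of L-shaped Aztec domains\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier and Claeys found the asymptotics, including the constant term, of the weighted number of domino tilings of an Aztec diamond from which a large corner has been cut out. We give a short real-variable proof of their theorem, with a smaller error term and with coefficients in closed form. We keep the domain fixed and vary the weight of the vertical dominoes. The logarithmic derivative of the normalized tiling sum is then the energy of a particle confined to an interval, and a maximum principle shows that this particle stays near the minimum of an explicit rational function. No Riemann-Hilbert analysis is used, either directly or through quoted results. A single estimate covers all corners, from the almost maximal ones to those at the Tracy-Widom scale.
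\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 41A60, 60F10, 34M55.}

\noindent{\small{\sc Keywords}: Random tilings, last passage percolation, Painlev\'e VI, maximum principle.}

\section{Introduction and main results}

\paragraph{L-shaped Aztec domains.}
The Aztec diamond $A_N$ is made of the unit lattice squares contained in $\{|x|+|y|\le N+1\}$. Its upper half is paved by the horizontal dominoes
\[
\mathsf d_{ij}=[j-i-1,j-i+1]\times[N+1-i-j,N+2-i-j],\qquad i,j\ge1,\quad i+j\le N+1 .
\]
Given integers $0\le k<m<N$ and $\epsilon\in\{0,1\}$, put
\begin{equation}\label{np}
n=N-m+\epsilon,\qquad p=m-k,
\end{equation}
and remove from $A_N$ the corner formed by the $\mathsf d_{ij}$ with $i\le n$ and $j\le p$. If $\epsilon=0$, also cut a vertical slit of length one, which no domino may cross, downwards from the midpoint of the lower side of $\mathsf d_{np}$. This produces the domains $A_N^{m,k+1}$ (for $\epsilon=1$) and $\tilde A_N^{m,k+1}$ (for $\epsilon=0$) drawn in \cite[Figure 2]{CC}. Let $F_N^{m,k+1}(a;\epsilon)$ count their domino tilings, with a weight $a\in(0,1]$ for each vertical domino. For the whole diamond, the corresponding count is $F_N(a)=(1+a^2)^{N(N+1)/2}$ \cite{EKLP}.

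\paragraph{A lower tail probability.}
Set $s=1/(1+a^2)$. Attach to the sites of $\mathbb Z^2$ independent weights, equal to $l\in\{0,1,\dots\}$ with probability $s(1-s)^l$. Let $X_{n,p}$ be the largest total weight of an up-right path from $(1,1)$ to $(n,p)$. As we recall in Section \ref{sec:exact},
\begin{equation}\label{FP}
F_N^{m,k+1}(a;\epsilon)=F_N(a)\,P,\qquad P:=\mathbb P(X_{n,p}\le k).
\end{equation}

The leading term of $\log P$ is due to Colomo and Pronko \cite{CP13,CP15}. Kitaev and Pronko \cite{KP} used the Painlev\'e VI equation satisfied by $P$ as a function of $s$ (see also \cite{FW}) to obtain a full expansion for square corners, away from both ends of the range of $k/N$. Byun, Charlier, Moreillon and Simm \cite{BCMS} expanded $\log P$ through the constant term when the ratios $n:p:k$ are fixed. They rely on the Riemann-Hilbert (RH) asymptotics of \cite{CG}.

An expansion that is uniform up to both ends of the range is the main theorem of Charlier and Claeys \cite[Theorem 1.4]{CC}. Their proof starts from the RH problem of \cite{CCPade} for the ratio of two consecutive tiling sums. It involves a $g$-function and the trajectories of a quadratic differential, global and Airy parametrices, a second steepest descent analysis with a Hermite parametrix for bounded $k$, and a summation over $k$ of terms that are singular at both ends. We replace these steps by one estimate for a real second order differential equation.

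\paragraph{Statement of results.}
We use the following notation from \cite{CC}:
\begin{gather*}
\mu=\frac mN,\qquad \kappa=\frac kN,\qquad \kappa_+=\frac{2k+1}{2N},\qquad
\kappa_2=\frac{a^2(2\mu-1)+2a\sqrt{\mu(1-\mu)}}{1+a^2},\\
\varphi_0(z)=(1-\mu)\log(1-az)+\mu\log\frac z{z+a},\qquad x_0=\frac{-a-\sqrt{a^2+4\mu(1-\mu)}}{2(1-\mu)} .
\end{gather*}
We abbreviate $b=x_0^2\varphi_0''(x_0)$ and $h(x)=\frac12x^2\log x$. Barnes' function $\mathcal G$ satisfies \cite[\S5.17]{DLMF}
\begin{equation}\label{Barnes}
\log\mathcal G(x+1)=h(x)-\tfrac34x^2+\tfrac x2\log(2\pi)-\tfrac1{12}\log x+\zeta'(-1)+\rho(x),
\end{equation}
where $\rho(x)=\bigO(x^{-2})$ for $x\ge1$.

The first statement is \cite[Theorem 1.1]{CC}, where the error is $\bigO(N^{-1/2})$. In \cite{CC} it is an ingredient of the main theorem, whereas here it is a by-product.

\begin{theorem}{\bf (Almost maximal removed corner).}\label{thm:max}
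Fix $\epsilon$, $a$ and $\delta,M>0$. Uniformly for $\delta\le\mu\le1-\delta$ and $0\le k\le M$, as $N\to\infty$,
\begin{multline*}
\log F_N^{m,k+1}(a;\epsilon)=\Big(\frac{N(N+1)}2-mn\Big)\log(1+a^2)+kN\varphi_0(x_0)-\frac{k^2}2\log(bN)\\
+\epsilon k\log(1-ax_0)-\frac k2\log(2\pi)+\log\mathcal G(k+1)+\bigO\Big(\frac{\log N}N\Big).
\end{multline*}
\end{theorem}

To describe the coefficients in the main theorem, let $n,p>0$ and $k\ge0$ be real, and write $L=n+p+k$ and $\alpha=n-p$. Let $(u,v)$ be the unique solution (see Lemma \ref{lem:min}) of
\begin{equation}\label{uv}
su^2+(1-s)v^2=1,\qquad u\Big(L-\frac kv\Big)=\alpha,\qquad |u|<1\le v,
\end{equation}
and put
\[
\Lambda=L-\frac kv,\qquad E=L-\alpha u-kv,\qquad J=\Lambda-u^2\Big(L-\frac k{v^3}\Big),\qquad D=v^2-u^2 .
\]
We define
\begin{align}
S={}&h(k)+h(L)-h(n)-h(p)-h(n+k)-h(p+k)+np\log s+\frac{\alpha^2}2\log\Lambda-\frac{k^2}2\log v\nonumber\\
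&+n(n+k)\log\frac{1+u}2+p(p+k)\log\frac{1-u}2+kL\log\frac{1+v}2\nonumber\\
&-kn\log\frac{v+u}2-kp\log\frac{v-u}2,\label{S}\\
T={}&\zeta'(-1)+\frac1{12}\log\frac{16np(n+k)(p+k)}{kL\Lambda}-\frac18\log E-\frac1{24}\log J.\label{T}
\end{align}
With $\mathcal D=\epsilon\partial_n+\frac12\partial_p-\frac12\partial_k$, the coefficients $C_j(\kappa,\mu)$ are the values at $(n,p,k)=(1-\mu,\mu-\kappa,\kappa)$ of
\begin{equation}\label{C}
C_2=S+\tfrac12\log(1+a^2),\qquad C_1=\mathcal DS+\tfrac12\log(1+a^2),\qquad C_0=\tfrac12\mathcal D^2S+T .
\end{equation}
The derivatives of $S$ are written out in Lemma \ref{lem:ST}.

\begin{theorem}{\bf (Large removed corner).}\label{thm:main}
Fix $\epsilon$, $a$ and $\delta,M>0$. As $N\to\infty$,
\begin{multline}\label{main}
\log F_N^{m,k+1}(a;\epsilon)=C_2(\kappa_+,\mu)N^2+C_1(\kappa_+,\mu)N-\frac1{12}\log N+C_0(\kappa_+,\mu)\\
+\bigO\Big(\frac1{N(\kappa_2-\kappa)^{3/2}}\Big)+\bigO\Big(\frac1k+\frac{\log N}N\Big),
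\end{multline}
uniformly for $\delta\le\mu\le1-\delta$ and $1/N\le\kappa\le\min\{\kappa_2-MN^{-2/3},\mu-\delta\}$. The functions $C_j(\kappa,\mu)$ are real analytic for $0<\mu<1$, $0<\kappa<\kappa_2$. As $\kappa\to0$, uniformly for $\delta\le\mu\le1-\delta$,
\begin{equation}\label{small}
\begin{aligned}
C_2&=\big(\tfrac12-\mu+\mu^2\big)\log(1+a^2)+\kappa\varphi_0(x_0)+\tfrac{\kappa^2}2\log\kappa-\tfrac{\kappa^2}4(3+2\log b)+\bigO(\kappa^3),\\
C_1&=\big(\tfrac12-\epsilon\mu\big)\log(1+a^2)-\tfrac12\varphi_0(x_0)-\tfrac\kappa2\log\kappa+\tfrac\kappa2\big(1+\log b+2\epsilon\log(1-ax_0)\big)+\bigO(\kappa^2),\\
C_0&=\tfrac1{24}\log\kappa-\tfrac18\log b-\tfrac\epsilon2\log(1-ax_0)+\zeta'(-1)+\bigO(\kappa).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.4]{CC}. There the first error term has the exponent $2$ in place of $3/2$. The second is written $o(1)$, which is to be understood as $k\to\infty$, see \cite[Remark 1.5]{CC}. The coefficients in \cite{CC} are integrals over $\kappa$. In Subsection \ref{sec:compare} we check directly that these integrals equal \eqref{C}, and we point out two misprints.
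\end{remark}

Both theorems follow from one estimate for $P$. In it, the distance to the phase transition is measured by
\begin{equation}\label{Delta}
\Delta=1-s+\frac{2\sqrt{(1-s)np}-k}{L}.
\end{equation}

\begin{theorem}{\bf (Uniform lower tail).}\label{thm:tail}
Fix $s\in(0,1)$ and $\delta>0$. As $L\to\infty$,
\[
\log P=S+T+\rho(k)+\bigO\Big(\frac1{L\Delta^{3/2}}+\frac{\log L}L\Big),
\]
uniformly over integers $n,p\ge\delta L$ and $k\ge1$ such that $\Delta\ge\delta L^{-2/3}$.
\end{theorem}

\begin{remark}
For fixed ratios $n:p:k$, this expansion and expressions equivalent to \eqref{S}--\eqref{T} are due to \cite[Theorems 1.1 and 1.2]{BCMS}. Theorem \ref{thm:tail} is also uniform as $k/L\to0$, as $\Delta\to0$, and across $n=p$. We neither use nor reprove the theorems of \cite{CC} on critical and small corners.
\end{remark}

\paragraph{Outline.}
In Section \ref{sec:exact} we express $\partial_s\log P$ through a function $y(s)$, which solves a second order equation and satisfies $0<y<s$. In Section \ref{sec:min} we locate the minimum $y_0$ of the potential in this equation and relate it to $S$ and $T$. Section \ref{sec:ode} contains the asymptotic analysis. A barrier of Keller-Osserman type \cite{Keller,Osserman} turns the bound $0<y<s$ into a precise estimate of $y-y_0$. We then integrate from small $s$, where Selberg's integral applies; Deift, Its and Krasovsky \cite{DIK} fix a constant of integration in the same way. Section \ref{sec:tilings} returns to tilings. Besides textbook formulas, we quote only two exact results: the description of domino shuffling by corner growth, and Johansson's Meixner formula.

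\section{Determinant identity and differential equation}\label{sec:exact}

\subsection{Reduction to a Hankel determinant}

Domino shuffling \cite{EKLP,JPS} generates random tilings of $A_1,A_2,\dots$, each with probability proportional to its weight. One step deletes colliding pairs of dominoes, slides the others by one unit, and fills each remaining $2\times2$ hole with a new pair. Let $\Omega_N$ be the set of $(i,j)$ such that the $N$th tiling contains $\mathsf d_{i'j'}$ for all $i'\le i$, $j'\le j$. We use the following facts from \cite[Sections 2--3]{JPS} and, for general $a$, \cite[Section 2]{J02}.
\begin{itemize}
\item[(a)] $\Omega_N$ has the same law as $\{(i,j):X_{i,j}+i+j-1\le N\}$.
\item[(b)] $\Omega_{N-1}\subset\Omega_N$, and $(i,j)\in\Omega_N$ lies outside $\Omega_{N-1}$ exactly when $\mathsf d_{ij}$ is new. This happens exactly when $\mathsf d_{ij}$ forms a $2\times2$ block with a domino below it.
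\end{itemize}
For $\epsilon=1$, the ratio $F_N^{m,k+1}/F_N$ is the probability that $(n,p)\in\Omega_N$. For $\epsilon=0$, the slit forbids the block in (b), so the ratio is the probability that $(n,p)\in\Omega_{N-1}$. Since $n+p+k=N+\epsilon$, (a) gives \eqref{FP} in both cases.

The quantities $P,S,T,\Delta$ are symmetric in $n$ and $p$, and we assume $n\ge p$ in the rest of this section. Let
\[
\omega(x)=x^\alpha(1-x)^k,\qquad Z(s)=\det\Big(\int_0^sx^{i+j}\omega(x)\,dx\Big)_{i,j=0}^{p-1}.
\]
The first identity below is the duality \cite[Theorem 2.5]{BCMS}, of which we include a short proof.

\begin{proposition}
We have $P=Z(s)/Z(1)$. For $s\le\frac12$,
\begin{equation}\label{initial}
\log P=np\log s+\log\frac{\mathcal G(n+1)\,\mathcal G(p+1)\,\mathcal G(k+1)\,\mathcal G(L+1)}{\mathcal G(n+p+1)\,\mathcal G(n+k+1)\,\mathcal G(p+k+1)}+\bigO(pks).
\end{equation}
\end{proposition}

\begin{proof}
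Johansson's formula \cite[Proposition 1.3]{J00} states that $P=W(k+p)/W(\infty)$, where
\[
W(r)=\sum_{0\le l_1,\dots,l_p<r}\ \prod_{i<j}(l_i-l_j)^2\prod_i\frac{(l_i+\alpha)!}{l_i!}(1-s)^{l_i}.
\]
Write the two Vandermonde determinants with the monic polynomials $l!/(l-i)!$ and $(l+\alpha+j)!/(l+\alpha)!$. By the Cauchy-Binet formula, $W(r)/p!$ is the determinant with entries
\[
\sum_{l=i}^{r-1}\frac{(l+\alpha+j)!}{(l-i)!}(1-s)^l=\frac{(1-s)^i}{s^{\alpha+i+j+1}}\cdot\frac{(\alpha+j+r)!}{(r-i-1)!}\int_0^sx^{\alpha+i+j}(1-x)^{r-i-1}dx,\qquad 0\le i,j<p.
\]
This equality expresses the negative binomial distribution function as a beta integral. For $r=\infty$, the factor after the dot becomes $(\alpha+i+j)!$. The polynomials $x^i(1-x)^{p-1-i}$ span those of degree $<p$, so $P/Z(s)$ does not depend on $s$. Letting $s\to1$ gives the first claim.

By Heine's formula,
\[
Z(s)=\frac{s^{np}}{p!}\int_{[0,1]^p}\prod_{i<j}(x_i-x_j)^2\prod_ix_i^\alpha(1-sx_i)^k\,dx_i,
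\]
and $\prod_i(1-sx_i)^k$ lies between $(1-s)^{pk}$ and $1$. Selberg's integral \cite[\S5.14]{DLMF} gives $Z(1)=\prod_{j=0}^{p-1}\frac{j!(\alpha+j)!(k+j)!}{(n+k+j)!}$. Using it for $k$ and for $0$, we obtain \eqref{initial}.
\end{proof}

\subsection{A Hamiltonian system}

Let $\tau=\log\frac s{1-s}$, and let a dot denote $\frac d{d\tau}=s(1-s)\frac d{ds}$. Define
\[
A=y(1-y)(s-y),\qquad B=A\Big(\frac ny+\frac p{s-y}-\frac{p+k}{1-y}\Big),\qquad V=\frac{B^2}A .
\]
Subscripts $y$ and $s$ denote partial derivatives. Comparing values at $y=0,s,1$, we see that the quadratic polynomial $B$ also equals
\begin{equation}\label{B2}
B=(1-s)y\big((n+k)y-\alpha\big)+s(1-y)\big((n+k)(1-y)-k\big).
\end{equation}

The system below is Okamoto's form of Painlev\'e VI \cite{Okamoto}, whose link with $Z$ is well known \cite{HS,FW}. We derive it by the usual method for semi-classical orthogonal polynomials \cite{Magnus}, with a cross-ratio of eigendirections as coordinate (compare \cite{LSS}). This choice yields the bound $0<y<s$, which is the only a priori information we will need.

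\begin{proposition}\label{prop:ham}
Let $n\ge p\ge2$. There are smooth real functions $y,\lambda$ of $s\in(0,1)$, with $0<y<s$, such that
\begin{equation}\label{ham}
\frac d{d\tau}\log P=B\lambda-A\lambda^2,\qquad \dot y=B-2A\lambda,\qquad \dot\lambda=A_y\lambda^2-B_y\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi_j$ be the monic orthogonal polynomials for $\langle f,g\rangle=\int_0^sfg\,\omega\,dx$, and put
\[
\phi=\binom{\phi_1}{\phi_2}=\binom{\pi_p}{\pi_{p-1}/\langle\pi_{p-1},\pi_{p-1}\rangle},\qquad
K(x)=\omega(s)\frac{\phi_1(x)\phi_2(s)-\phi_2(x)\phi_1(s)}{x-s}.
\]
By the Christoffel-Darboux formula, $\langle K,g\rangle=\omega(s)g(s)$ if $\deg g<p$. Differentiating the determinant $Z$ and the constants $\langle\phi,x^j\rangle$, $j<p$, we get
\begin{equation}\label{ds}
\partial_s\log Z=K(s),\qquad \partial_s\phi(x)=-K(x)\phi(s)=-\frac{\mathsf N\phi(x)}{x-s},
\end{equation}
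where $\mathsf N=\omega(s)\phi(s)\big(\phi_2(s),-\phi_1(s)\big)$ is a traceless $2\times2$ matrix.

\emph{The equation in $x$.} Let $\Theta=\operatorname{diag}(p,-n-k)$ and
\[
\chi(x)=x(1-x)\phi'(x)-s(1-s)K(x)\phi(s)+x\Theta\phi(x).
\]
The entries of $\chi$ have degree at most $p$. For $j<p$, integration by parts gives
\[
\langle\chi,x^j\rangle=(\Theta+\alpha+k+j+2)\langle\phi,x^{j+1}\rangle-(\alpha+j+1)\langle\phi,x^j\rangle .
\]
This vanishes for $j\le p-2$, so $\chi=\mathsf C\phi$ with a matrix $\mathsf C$ independent of $x$. If $\pi_p=x^p+\sigma x^{p-1}+\cdots$, the coefficient of $x^p$ gives $\mathsf C_{11}=p+\sigma$, and the case $j=p-1$ gives $\mathsf C_{22}=-\sigma-n$. Hence
\begin{equation}\label{dx}
\phi'(x)=\Big(\frac{\mathsf A_0}x+\frac{\mathsf A_1}{x-1}\Big)\phi(x)+K(x)\phi(s),
\end{equation}
where $\mathsf A_0=\mathsf C-(1-s)\mathsf N$ and $\mathsf A_1=\Theta-\mathsf C-s\mathsf N$. Since $\phi'$ has no poles,
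\begin{equation}\label{res}
\mathsf A_0\phi(0)=\mathsf A_1\phi(1)=0,\qquad \tr\mathsf A_0=-\alpha,\qquad \tr\mathsf A_1=-k,\qquad \mathsf A_0+\mathsf A_1+\mathsf N=\Theta .
\end{equation}

\emph{The coordinates.} With $R=\phi_1/\phi_2$, define
\[
\ell=R(1)-R(0),\qquad y=\frac{R(s)-R(0)}\ell,\qquad \lambda=\ell\,\omega(s)\phi_2(s)^2 .
\]
The zeros of $\pi_p$ and $\pi_{p-1}$ lie in $(0,s)$ and interlace. Thus $R(0)<0<R(s)$, and $R$ is an affine function minus a non-empty sum $\sum_j\frac{m_j}{x-x_j}$ with $m_j>0$ and $0<x_j<s$. It follows that
\[
\frac{R(x)-R(0)}x=\text{const}-\sum_j\frac{m_j}{x_j(x-x_j)}
\]
is positive and strictly increasing on $[s,1]$. Therefore $\ell>0$ and $0<y<s$.

Let $\psi=\mathsf G\phi$ have entries $(\phi_1-R(0)\phi_2)/\ell$ and $\phi_2$. Then $\psi_1/\psi_2$ takes the values $0,y,1$ at $x=0,s,1$. Conjugate all matrices by the upper triangular matrix $\mathsf G$, keeping their names. The second row of $\Theta$ is unchanged, so \eqref{res} forces
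\[
\mathsf N=\lambda\binom y1(1,-y),\qquad \mathsf A_0=-\binom\alpha{c_0}(1,0),\qquad \mathsf A_1=\binom{c_1-k}{c_1}(1,-1),
\]
with $c_1=n+k-\lambda y$ and $c_0=c_1+\lambda$. By \eqref{B2}, the matrix $\mathsf X=(1-s)\mathsf A_0-s\mathsf A_1$ satisfies
\[
(1,-y)\,\mathsf X\binom y1=B-A\lambda,\qquad (0,1)\,\mathsf X\binom y1=sc_1(1-y)-(1-s)c_0y .
\]
Since $K(s)=\lambda(1,-y)\psi'(s)/\psi_2(s)$, equations \eqref{ds} and \eqref{dx} give the first identity in \eqref{ham}.

\emph{The evolution.} The matrix $\dot{\mathsf G}\mathsf G^{-1}$ has rows $(\beta_1,\beta_2)$ and $(0,0)$, where $\beta_1=-\dot\ell/\ell$. Differentiating the relations $\psi_1(0)=0$ and $\psi_1(1)=\psi_2(1)$ with the help of \eqref{ds}, we find
\[
\beta_2=(1-s)\lambda y^2,\qquad \beta_1+\beta_2=-s\lambda(1-y)^2,\qquad\text{so that}\quad \beta_1y+\beta_2=-A\lambda.
\]
When we add \eqref{ds} and \eqref{dx} at $x=s$, the terms with $K$ cancel, and we get $\frac d{d\tau}\psi(s)=(\mathsf X+\dot{\mathsf G}\mathsf G^{-1})\psi(s)$. Multiplying by $(1,-y)$ gives $\dot y=B-2A\lambda$. The second row and the definition of $\lambda$ give
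\[
\dot\lambda/\lambda=-\beta_1+(1-s)\alpha-sk+2sc_1(1-y)-2(1-s)c_0y=A_y\lambda-B_y,
\]
by \eqref{B2} and $A_y=(1-s)y^2+s(1-y)^2-2y(1-y)$.
\end{proof}

We now eliminate $\lambda=(B-\dot y)/(2A)$. Since $\partial_s(B/A)=-p/(s-y)^2$, the system \eqref{ham} gives
\begin{gather}
\frac d{d\tau}\log P=\frac V4-\frac{\dot y^2}{4A},\label{energy}\\
2A\ddot y=A^2\Big(V_y-\frac{2ps(1-s)}{(s-y)^2}\Big)+A_y\dot y^2+2s(1-s)A_s\dot y .\label{ode}
\end{gather}

\section{The minimum of the potential}\label{sec:min}

The potential $V$ is of order $L^2$, so we expect $y$ to lie near a zero of $V_y$. In this section $n,p>0$ and $k\ge0$ are real numbers.

\begin{lemma}\label{lem:min}
For $0\le s<1$, the system \eqref{uv} has exactly one solution. It is real analytic in $(n,p,k,s)$, and $J>0$. For $s>0$, the only critical point of $B/\sqrt A$ on $(0,s)$ is a non-degenerate minimum at $y_0=s\frac{v+u}{v+1}$. At this point, with $V_0(s)=V(y_0(s),s)$,
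\begin{equation}\label{values}
\frac B{\sqrt A}=\frac E{\sqrt D},\qquad AV_{yy}=\frac{2v^2EJ}{D^2},\qquad V_0'=-LE .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ run over $(-1,1)$, and let $v\ge1$ be determined by the first equation in \eqref{uv}. Then
\[
v^2-1=sD,\qquad 1-u^2=(1-s)D,\qquad \frac{dv}{du}=-\frac{u(v^2-1)}{v(1-u^2)} .
\]
The function $g(u)=u\Lambda-\alpha$ tends to $-2n$ and $2p$ at the endpoints, and
\[
g'(u)=\frac J{1-u^2}=\Lambda-\frac{k(1-1/v)}{1-|u|}\cdot\frac{u^2(v+1)}{(1+|u|)v^2}.
\]
The last fraction is at most $1$. At a zero of $g$ we have $\Lambda(1-|u|)=\Lambda-|\alpha|>\Lambda-n-p=k(1-1/v)$, so $g'>0$ there. Hence $g$ has exactly one zero, and the implicit function theorem applies to it.

For $s>0$, substitute $y=s\frac{v+u}{v+1}=\frac{v-1}{v-u}$. Then $1-y=\frac{1-u}{v-u}$ and $s-y=\frac{(v-1)(1-u)}D$, whence
\[
\frac{dy}{du}=\frac{\sqrt{AD}}{v(1-u^2)},\qquad \frac B{\sqrt A}=\frac E{\sqrt D},\qquad \frac d{du}\frac E{\sqrt D}=\frac{g(u)}{(1-u^2)\sqrt D}.
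\]
Thus $y$ increases from $0$ to $s$, and the statement on the critical point follows, together with the first two formulas in \eqref{values}. To compute $V_0'$ we may keep $u$ fixed in $V=(1-s)E^2/(1-u^2)$. Since $\partial_sv=\frac D{2v(1-s)}$, this gives $V_0'=-E(E+kD/v)/(1-u^2)$. Finally, $E+kD/v=L(1-u^2)$ by \eqref{uv}.
\end{proof}

\begin{lemma}\label{lem:ST}
If $0<s<1$, $k>0$ and $E>0$, then
\begin{equation}\label{prim}
\dot S=\frac{V_0}4,\qquad \dot T=\frac{s^2(1-s)^2V_0''}{4AV_{yy}}\bigg|_{y=y_0}.
\end{equation}
The function $S$ is homogeneous of degree $2$ in $(n,p,k)$, so that $S_i=nS_{in}+pS_{ip}+kS_{ik}$ for $i\in\{n,p,k\}$. Its second derivatives are
\begin{equation}\label{hess}
\begin{aligned}
S_{nn}&=\log\frac{L\Lambda(1+u)^2}{4n(n+k)},&\qquad S_{nk}&=\log\frac{L(1+u)(1+v)}{2(n+k)(v+u)},\\
S_{pp}&=\log\frac{L\Lambda(1-u)^2}{4p(p+k)},& S_{pk}&=\log\frac{L(1-u)(1+v)}{2(p+k)(v-u)},\\
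S_{np}&=\log\frac{Ls}\Lambda,& S_{kk}&=\log\frac{kL(1+v)^2}{4v(n+k)(p+k)}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume $\alpha>0$. Homogeneity follows from $k^2+L^2+\alpha^2=n^2+p^2+(n+k)^2+(p+k)^2$. For $0<c<s$, let
\begin{gather*}
(q_1,q_2,q_3)=(\alpha,k,-L),\qquad (t_1,t_2,t_3)=\Big(\sqrt{\tfrac cs},\sqrt{\tfrac{1-c}{1-s}},1\Big),\\
\mathcal Q(s,c)=p^2\log(s-c)+\alpha p\log s+kp\log(1-s)-\frac12\sum_{i,j=1}^3q_iq_j\log(t_i+t_j).
\end{gather*}
At $c=su^2$ we have $(t_1,t_2)=(u,v)$. Writing $\Lambda=\alpha/u$ in \eqref{S}, we see that $S-\mathcal Q$ is then a function of $n,p,k$ alone. From
\[
2(s-c)\partial_st_i=t_i^3-t_i,\qquad 2(s-c)\partial_ct_i=t_i^{-1}-t_i,\qquad q_1+q_2+q_3=-2p,
\]
we obtain
\[
\partial_s\mathcal Q=\frac{(\sum_iq_it_i)^2}{4(s-c)},\qquad \partial_c\mathcal Q=-\frac{(\sum_iq_i/t_i)^2}{4(s-c)} .
\]
At $c=su^2$ the two sums equal $-E$ and $0$, and $s-c=s(1-s)D$. Hence $\dot S=E^2/(4D)=V_0/4$. Moreover, $\partial_c\mathcal Q$ vanishes to second order. The first and second derivatives of $S$ in $n,p,k$ may therefore be computed with $\Lambda=\alpha/u$ and with $u,v$ frozen, which gives \eqref{hess}.

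For $T$, let only $s$ vary. Then $k\,dv=v^2d\Lambda$ and $\alpha\,du=-u^2d\Lambda$. Since $\Lambda^2J=\Lambda^3-\alpha^2(L-k/v^3)$, we get
\[
dE=-D\,d\Lambda,\qquad d\log(\Lambda^2J)=\frac{3D}{v^2J}\,d\Lambda .
\]
By \eqref{uv} we also have
\begin{equation}\label{JE}
v^2J-E=L(v^2-1)(1-u^2)=Ls(1-s)D^2 .
\end{equation}
Therefore
\[
dT=\frac D8\Big(\frac1E-\frac1{v^2J}\Big)d\Lambda=\frac{s(1-s)D^2}{8v^2EJ}\,d(-LE),
\]
and \eqref{values} completes the proof.
\end{proof}

\section{Asymptotic analysis of the differential equation}\label{sec:ode}

Denote by $s_*$ the value of $s$ fixed in Theorem \ref{thm:tail}. We let $s$ vary in $[0,\bar s]$, where $\bar s=(1+s_*)/2$, and we assume $n,p\ge\delta L$. The parameters $(n/L,p/L,k/L,s)$ then range over a compact set. All implied constants depend only on $\delta$ and $s_*$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\subsection{Approximate solution}

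To treat small $s$ uniformly, put $y=sw$ and $w_0=\frac{v+u}{v+1}$. Then $A=s^2\hat A$ and $B=sL\hat B$, where
\[
\hat A=w(1-w)(1-sw),\qquad \hat B=\frac1L\Big(\sqrt n\,(1-w)-\sqrt{(1-s)p}\;w\Big)^2+\Delta\,w(1-w).
\]
By Lemma \ref{lem:min}, $w_0$ is smooth in the parameters and stays away from $0$ and $1$.

\begin{lemma}\label{lem:Phi}
Let $\Delta>0$ and $e=w-w_0$. Then $\hat A^2\partial_w(\hat B^2/\hat A)=e\,\Phi(e)$, where $\Phi$ is a polynomial whose coefficients are smooth in the parameters. For $0\le w\le1$,
\begin{equation}\label{Phi}
\Phi(e)\asymp\Delta+e^2,\qquad \Phi(e)-\Phi(0)=\bigO(\Delta|e|+e^2).
\end{equation}
Moreover, $E\asymp L\Delta$.
\end{lemma}

\begin{proof}
We have $\hat A^2\partial_w(\hat B^2/\hat A)=\hat BU$, where
\[
U=2\hat A\hat B_w-\hat A_w\hat B=2\hat A^{3/2}\partial_w\big(\hat B/\hat A^{1/2}\big).
\]
The polynomial $U$ satisfies $U(0)<0<U(1)$, and its only zero in $(0,1)$ is the simple zero $w_0$. This follows from Lemma \ref{lem:min} if $s>0$, and from $LU=(n+p)w-n$ if $s=0$. By compactness, $U/e\asymp1$.

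Let $w_*$ be the zero of the square in $\hat B$. It stays away from $0$ and $1$, and $\Delta\le2$, so $\hat B\asymp\Delta+(w-w_*)^2$. Since $U(w_*)=\bigO(\Delta)$, we have $w_*-w_0=\bigO(\Delta)$. Consequently $\hat B\asymp\Delta+e^2$ and $\hat B_w(w_0)=\bigO(\Delta)$. This gives \eqref{Phi} for $\Phi=\hat BU/e$. The last claim follows from \eqref{values}.
\end{proof}

From now on, $n\ge p$ and $k$ are as in Theorem \ref{thm:tail}, $L$ is large, and $y=sw$ is the function from Proposition \ref{prop:ham}. Thus $0<w<1$. Dividing \eqref{ode} by $s^3$, we obtain
\begin{equation}\label{odew}
2\hat A\ddot w=L^2e\,\Phi(e)-L\Psi(w)+\bigO(1+\dot w^2),\qquad \Psi(w)=\frac{2p}L(1-s)w^2(1-sw)^2 .
\end{equation}
We balance the two large terms by setting
\[
e_1=\frac{\Psi(w_0)}{L\Phi(0)},\qquad f=e-e_1 .
\]

\begin{lemma}
For all $s\in(0,\bar s]$ with $\Delta\ge\frac\delta2L^{-2/3}$,
\begin{equation}\label{odef}
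2\hat A\ddot f=\beta L^2(\Delta+f^2)f+\bigO\big(\Delta^{-3/2}+\dot f^2\big),\qquad\text{where }\beta\asymp1 .
\end{equation}
\end{lemma}

\begin{proof}
Here $1/L=\bigO(\Delta^{3/2})$. Since $\Phi(0)\asymp\Delta$ is smooth in $s$,
\begin{equation}\label{e1}
\frac{d^je_1}{d\tau^j}=\bigO\big(L^{-1}\Delta^{-1-j}\big)=\bigO\big(\Delta^{1/2-j}\big),\qquad j=0,1,2.
\end{equation}
So we may replace $\dot w,\ddot w$ in \eqref{odew} by $\dot f,\ddot f$ at the cost of an error $\bigO(\Delta^{-3/2})$. By \eqref{Phi},
\[
L^2e\,\Phi(e)-L\Psi(w)=L^2f\,\Phi(e)+\bigO\big(L|e|+Le^2/\Delta\big),\qquad \Phi(e)\asymp\Delta+f^2 .
\]
Let $C_*$ be a large constant. If $|f|\le C_*/(L\Delta)$, the last error is $\bigO(\Delta^{-3/2})$. Otherwise $e=\bigO(|f|)$, and the error is $\bigO\big(\frac1{L\Delta}+\frac1{C_*}\big)L^2(\Delta+f^2)|f|$, which can be absorbed into $\beta$.
\end{proof}

\subsection{Maximum principle}

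The sign of the main term in \eqref{odef} prevents $f$ from being large, whatever its boundary values.

\begin{proposition}\label{prop:max}
Uniformly for $0<s\le s_*$, we have $f=\bigO(L^{-2}\Delta^{-5/2})$ and $\dot f=\bigO(L^{-1}\Delta^{-2})$.
\end{proposition}

\begin{proof}
Fix such an $s$, and let $\tau_0$ and $d$ be the corresponding values of $\tau$ and $\Delta$. As $\Delta$ decreases with $s$, we have $d\ge\delta L^{-2/3}$. Since $\dot\Delta$ is bounded, there is a constant $c>0$ such that $s\le\bar s$ and $d/2\le\Delta\le2d$ on the window $\tau=\tau_0+cdx$, $|x|\le1$. Let
\[
M_0=\max_{|x|\le1}\,(1-x^2)^2|f| .
\]
Suppose that $M_0>0$, and consider a point where the maximum is attained. The form of \eqref{odef} is unchanged by $f\mapsto-f$, so we may assume that $f>0$ there. Then $f$ touches the function $M_0(1-x^2)^{-2}$ from below, and at the point of contact
\[
f\ge M_0,\qquad f_x^2\le16f^3/M_0,\qquad f_{xx}\le24f^2/M_0 .
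\]
Because $0<w<1$, we know that $f$ is bounded and that $0<\hat A<1$. Thus \eqref{odef} yields
\[
L^2(d+f^2)f\le C\max\Big\{d^{-3/2},\ \frac{f^2}{M_0d^2}\Big\}
\]
for a constant $C$. The left side is at least $L^2df$, and also at least $L^2\sqrt d\,f^2$. So either $f$ or $M_0$ is at most $CL^{-2}d^{-5/2}$. In both cases $M_0\le CL^{-2}d^{-5/2}$, which proves the bound on $f$ throughout $|x|\le\frac12$.

On this smaller window $w-w_0=o(1)$, so $\hat A\asymp1$, and \eqref{odef} gives $\ddot f=\bigO(d^{-3/2}+\dot f^2)$. The smaller window contains a $\tau$-interval $I\ni\tau_0$ of length $\asymp L^{-1}d^{-1/2}$. By the mean value theorem, $\dot f=\bigO(L^{-1}d^{-2})$ at some point of $I$. Move away from this point within $I$. As long as $|\dot f|\le d^{-3/4}$, we have $\ddot f=\bigO(d^{-3/2})$, and hence still $\dot f=\bigO(L^{-1}d^{-2})$. Since $L^{-1}d^{-2}=o(d^{-3/4})$, the threshold is never reached, and the bound holds at $\tau_0$.
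\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}

Let $0<s\le s_*$ and put $\hbar=L^{-1}\Delta^{-3/2}$, which is bounded. By \eqref{e1} and Proposition \ref{prop:max},
\[
e,\,e_1=\bigO(\hbar\sqrt\Delta),\qquad e-e_1=\bigO(\hbar^2\sqrt\Delta),\qquad \dot e=\bigO(\hbar/\sqrt\Delta).
\]
We insert this into \eqref{energy}. Replacing $w$ by $w_0$ in $\dot y^2/A=(\dot w+(1-s)w)^2/\hat A$ costs $\bigO(\hbar/\Delta)$. Next, $\partial_wV=L^2e\,\Phi(e)/\hat A^2$. By \eqref{Phi}, the factor $\Phi/\hat A^2$ is $\bigO(\Delta)$ and varies by $\bigO(\hbar\Delta)$ between $w_0$ and $w$. As $L^2\Delta^2\hbar^3=\hbar/\Delta$, we conclude that
\begin{equation}\label{three}
\frac d{d\tau}\log P=\frac{V_0}4+\frac{V_{yy}}8(se_1)^2-\frac{\dot y_0^2}{4A}+\bigO\Big(\frac\hbar\Delta\Big),
\end{equation}
where $A$ and the derivatives of $V$ are now evaluated at $y_0$. The definition of $e_1$, the fact that $A$ and $B$ are affine in $s$, and the equation $V_y(y_0)=0$ give, respectively,
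\[
se_1=\frac{2ps(1-s)}{(s-y_0)^2V_{yy}},\qquad V_{ss}=2A\Big(\partial_s\frac BA\Big)^2=\frac{2Ap^2}{(s-y_0)^4},\qquad V_0''=V_{ss}-V_{yy}(y_0')^2 .
\]
So the second and third terms on the right of \eqref{three} add up to $s^2(1-s)^2V_0''/(4AV_{yy})$. By \eqref{prim},
\begin{equation}\label{deriv}
\frac d{d\tau}(\log P-S-T)=\bigO\big(L^{-1}\Delta^{-5/2}\big).
\end{equation}
Since $\Delta(s)\ge\Delta(s_*)+s_*-s$, the integral of this error from $s=L^{-3}$ to $s=s_*$ is
\[
\bigO\big(L^{-1}\Delta(s_*)^{-3/2}+L^{-1}\log L\big).
\]

It remains to evaluate $\log P-S-T$ at $s=L^{-3}$. At $s=0$ we have $v=1$, $u=\frac\alpha{n+p}$, $\Lambda=n+p$ and $E=J=\frac{4np}{n+p}$. By smoothness in $s$,
\begin{align*}
S&=np\log s+h(n)+h(p)+h(k)+h(L)-h(n+p)-h(n+k)-h(p+k)+\bigO(L^2s),\\
T&=\zeta'(-1)-\frac1{12}\log\frac{npkL}{(n+p)(n+k)(p+k)}+\bigO(s).
\end{align*}
When we substitute \eqref{Barnes} into \eqref{initial}, the terms $\frac34x^2$ and $\frac x2\log(2\pi)$ cancel among the seven factors. Hence $\log P-S-T=\rho(k)+\bigO(1/L)$ at $s=L^{-3}$, and the theorem follows.\qed

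\section{Large and almost maximal removed corner}\label{sec:tilings}

We return to $s=1/(1+a^2)$. We write $\partial=\partial_k-\partial_p$, which acts as $\partial_\kappa$ on the line
\begin{equation}\label{line}
(n,p,k)=(1-\mu,\mu-\kappa,\kappa).
\end{equation}
Thus $\mathcal D=\epsilon\partial_n-\frac12\partial$. Lemma \ref{lem:ST} gives
\begin{equation}\label{dS}
\begin{gathered}
\partial S_n=\log\frac{\Lambda(1+u)(v-u)}{2(n+k)(v-1)},\qquad
\partial S_k=\log\frac{k(1+v)(v-u)}{2v(n+k)(1-u)},\\
\partial^2S=\log\frac{k\Lambda(v-u)^2}{4vp(n+k)},\qquad
\partial S=n\,\partial S_n+(p+k)\,\partial S_k-p\,\partial^2S .
\end{gathered}
\end{equation}

\subsection{Proof of Theorems \ref{thm:max} and \ref{thm:main}}

With $c=\sqrt{s\mu}-\sqrt{(1-s)(1-\mu)}$, we have $\kappa_2=\mu-c^2=1-s+2c\sqrt{(1-s)(1-\mu)}$. If $0\le\kappa<\kappa_2$, then $\sqrt{\mu-\kappa}>|c|$. So on the line \eqref{line} we have $p>0$ and
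\begin{equation}\label{dist}
\Delta\ge\kappa_2-\kappa .
\end{equation}
By Lemmas \ref{lem:min} and \ref{lem:Phi}, $E$ and $J$ are positive there, and the $C_j$ are real analytic for $0<\kappa<\kappa_2$.

Now take $n,p,k$ as in \eqref{np}, so that $L=N+\epsilon$ and
\[
(n,p,k)=N(1-\mu,\mu-\kappa_+,\kappa_+)+(\epsilon,\tfrac12,-\tfrac12).
\]
In the range of Theorem \ref{thm:main}, \eqref{dist} shows that $\Delta\ge\frac12(\kappa_2-\kappa)$ for large $N$ on the segment from $N(1-\mu,\mu-\kappa_+,\kappa_+)$ to $(n,p,k)$. So Theorem \ref{thm:tail} applies, with a smaller $\delta$. The functions
\[
S-\tfrac{k^2}2\log\tfrac kL,\qquad E,\qquad T+\tfrac1{12}\log k+\tfrac18\log\tfrac EL
\]
are smooth up to $k=0$ and homogeneous of degrees $2$, $1$ and $0$. On the segment, the third derivatives of $S$ are therefore $\bigO(1/k)$, and the gradient of $T$ is $\bigO(1/k+1/(L\Delta))$. By Taylor's formula and homogeneity,
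\[
(S+T)(n,p,k)=N^2S+N\mathcal DS+\tfrac12\mathcal D^2S+T-\tfrac1{12}\log N+\bigO\Big(\frac1k+\frac1{N(\kappa_2-\kappa)}\Big),
\]
where the right side is evaluated at $(1-\mu,\mu-\kappa_+,\kappa_+)$. Together with \eqref{FP}, this proves \eqref{main}.

For $k=0$, formula \eqref{S} reduces to $S=np\log s$. At $\kappa=0$ on the line \eqref{line}, we have $\Lambda=1$, $u=1-2\mu$, $av=\sqrt{a^2+4\mu(1-\mu)}$ and $E=J=1-u^2$. Hence
\[
x_0=-\frac{a(1+v)}{1+u},\qquad 1-ax_0=\frac{v-u}{v-1},\qquad \frac{x_0}{x_0+a}=\frac{1+v}{v-u},\qquad b=\frac{v(1-u^2)}{(v-u)^2}.
\]
By \eqref{dS}, the limits of $\partial S$, $\partial S_n$ and $\partial^2S-\log\kappa$ as $\kappa\to0$ are $\varphi_0(x_0)$, $\log(1-ax_0)$ and $-\log b$. Since $S-h(k)$ and $T+\frac1{12}\log k$ are analytic at $k=0$,
\begin{equation}\label{exp}
\begin{aligned}
S&=\mu(1-\mu)\log s+\kappa\varphi_0(x_0)+\tfrac{\kappa^2}2\big(\log\tfrac\kappa b-\tfrac32\big)+\bigO(\kappa^3),\\
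S_n&=\mu\log s+\kappa\log(1-ax_0)+\bigO(\kappa^2),\qquad S_{nn}=\bigO(\kappa),\\
T&=\zeta'(-1)-\tfrac1{12}\log\kappa+\bigO(\kappa).
\end{aligned}
\end{equation}
These expansions may be differentiated in $\kappa$. Inserting them into \eqref{C} gives \eqref{small}, and Theorem \ref{thm:main} is proved.

For $1\le k\le M$ we have $\Delta\asymp1$. Theorem \ref{thm:tail} and Taylor's formula in $n$ give
\[
\log P=N^2S+\epsilon NS_n+\tfrac\epsilon2S_{nn}+T-\tfrac1{12}\log N+\rho(k)+\bigO\Big(\frac{\log N}N\Big),
\]
with $S$, $T$ and the derivatives evaluated at \eqref{line}. By \eqref{exp} and \eqref{Barnes}, this is Theorem \ref{thm:max}. For $k=0$, that theorem follows from $P=s^{np}$.\qed

\subsection{Comparison with the integral formulas}\label{sec:compare}

We finally check that \eqref{C} agrees with the coefficients of \cite{CC}. This is a computation with explicit functions, on which the proofs above do not depend. We work on the line \eqref{line} with $0<\kappa<\kappa_2$, and write $\nu=n+k$.

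For $z_0=\xi+i\eta=r\exp(i\theta)$ with $0<\theta<\pi$, let $r_1=|z_0-1/a|$ and $r_2=|z_0+a|$. In \cite{CC}, the point $z_0$ is defined by
\begin{equation}\label{z0}
\frac n{r_1}+\frac pr=\frac\mu{r_2},\qquad \frac n{ar_1}+\frac{a\mu}{r_2}=\nu .
\end{equation}
Put $t=\tan\frac\theta2$, $\gamma=\frac p{\nu r}$, and
\[
Q(z)=\frac{\nu(z-\gamma)}{2z(z+a)(z-\frac1a)},\quad \sigma=\frac{-1}{z_0Q(z_0)},\quad g_0=\frac1{z_0+r},\quad g_1=\frac1{\frac1a-z_0+r_1},\quad g=g_0+\epsilon g_1 .
\]
The functions $C_2$, $C_1$ and $C_0+\frac1{24}\partial G$ of \cite{CC} are the primitives in $\kappa$, with the constants of integration that appear in \eqref{small}, of
\begin{align*}
G={}&\frac p2\Big(\log\frac{4r^2}{\eta(r+\xi)}+\frac\xi r\log t\Big)
-\frac n2\Big(\log\frac{2(rr_1+\frac\xi a-r^2)}{\eta(r_1+\frac1a-\xi)}-\frac{\xi-\frac1a}{r_1}\log t\Big)\\
&-\frac\mu2\Big(\log\frac{2(rr_2+r^2+a\xi)}{\eta(r_2+a+\xi)}+\frac{\xi+a}{r_2}\log t\Big),\\
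H={}&\frac\epsilon2\log\Big(\frac{a\eta^2}{2(r_1+\xi-\frac1a)}\,\frac{r+r_1-\frac1a}{r-r_1+\frac1a}\,\frac{r+\xi}{r-\xi}\Big)+\log\frac{2r\cos\frac\theta2}{r+\xi},\\
F={}&-\frac14\re\Big[(1+it)\sigma\Big(\frac5{12z_0}+\frac{Q'(z_0)}{4Q(z_0)}-\frac i{16\eta}-2i\eta g^2\Big)\Big]-\frac{3\im\sigma}{64\eta}+\frac{19t\re\sigma}{192\eta}+\frac t2\im(g\sigma).
\end{align*}

\begin{remark}
We have corrected two misprints in \cite{CC}. The final formula for $F$ there has $\im$ in the term with the coefficient $19$, whereas the residues from which it is computed give $\re$. The small $\kappa$ expansion of $C_1$ there has a doubled minus sign in front of $\varphi_0(x_0)$, whereas the definition of $C_1$ has the sign in \eqref{small}.
\end{remark}

\begin{proposition}
The functions \eqref{C} satisfy $\partial C_2=G$, $\partial C_1=H$ and $\partial(C_0+\frac1{24}\partial G)=F$.
\end{proposition}

\begin{proof}
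\emph{The point $z_0$.} As in \cite{CC}, we solve \eqref{z0} in terms of $\gamma$:
\begin{equation}\label{radii}
\nu\gamma r=p,\qquad a\nu(1-a\gamma)r_1=(1+a^2)n,\qquad \nu(a+\gamma)r_2=(1+a^2)\mu .
\end{equation}
In particular $0<\gamma<1/a$. Partial fractions give
\[
V_y=\nu^2-\frac{sn^2}{y^2}+\frac{s(1-s)p^2}{(s-y)^2}-\frac{(1-s)\mu^2}{(1-y)^2}.
\]
So Stewart's relation $a^2r_1^2+r_2^2=(1+a^2)(1+r^2)$ between the three distances says that $V_y=0$ at $y=s(1-a\gamma)$. By Lemma \ref{lem:min} and $E>0$, this point is $y_0$. Using $a^2(v^2-1)=1-u^2$, we obtain
\[
\gamma=\frac{1-u}{a(1+v)},\qquad r=\frac{p(1+u)}{a\nu(v-1)},\qquad r_1=\frac{n(v-u)}{a\nu(v-1)},\qquad r_2=\frac{a\mu(v-u)}{\nu(1-u)} .
\]
Substituting $L=1$, $\alpha=u\Lambda$ and $k=v(1-\Lambda)$, we find
\begin{gather*}
r+r_1+\tfrac1a=\frac{\Lambda(1+u)(v-u)}{a\nu(v-1)},\qquad r+r_1-\tfrac1a=\frac E{a\nu(v-1)},\qquad r-r_1+\tfrac1a=\frac{k(v-u)}{a\nu v},\\
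r_1-r+\tfrac1a=\frac{1+u}{a\nu},\qquad r_2-r+a=\frac{ak(1+v)(v-u)}{\nu v(1-u)},\qquad r-\gamma=\frac E{a\nu(v^2-1)} .
\end{gather*}
The first four quantities are positive, so the triangle $(0,\frac1a,z_0)$ exists. Let $\theta_1$ be its angle at $\frac1a$. The half-angle formulas, \eqref{hess} and \eqref{dS} give
\begin{equation}\label{dict}
\begin{gathered}
\log\cos^2\tfrac\theta2=\partial^2S,\qquad \sin^2\tfrac\theta2=\frac E{4p\nu},\qquad \log\cos^2\tfrac{\theta_1}2=S_{nn},\\
\log\frac{ar+ar_1+1}2=\partial S_n,\qquad \log\frac{r_2-r+a}{2a}=\partial S_k .
\end{gathered}
\end{equation}
From $|z_0-\gamma|^2=(r-\gamma)^2+4r\gamma\sin^2\frac\theta2$ and \eqref{JE} we get $\nu|z_0-\gamma|=av\sqrt{EJ}/(1-u^2)$. Thus \eqref{T} becomes
\begin{equation}\label{Tz}
T+\frac16\partial^2S=\zeta'(-1)+\frac1{12}\log\frac{r_1r_2}{\nu rt^2|z_0-\gamma|}.
\end{equation}

\emph{The functions $G$ and $H$.} By \eqref{z0}, the total coefficient of $\log t$ in $G$ is $-\frac\nu2=\frac12(p-n-\mu)$. We distribute it accordingly over the other three logarithms and use the law of cosines. Treating $H$ in the same way, we arrive at
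\begin{align*}
G&=n\log\frac{ar+ar_1+1}2+\mu\log\frac{r_2-r+a}{2a}-p\log\cos^2\tfrac\theta2,\\
H&=\epsilon\log\frac{ar+ar_1+1}2-\frac12\log\cos^2\tfrac\theta2 .
\end{align*}
By \eqref{dict} and \eqref{dS}, these are $\partial S$ and $\partial\mathcal DS$.

\emph{The function $F$.} We have
\begin{equation}\label{motion}
\frac12\,\partial\log\big[\nu^2(z-\gamma)^2(z-z_0)(z-\overline{z_0})\big]=\frac{(z-r)(z+a)(z-\frac1a)}{\nu(z-\gamma)(z-z_0)(z-\overline{z_0})}.
\end{equation}
Indeed, both sides are rational in $z$, with at most simple poles at $\gamma,z_0,\overline{z_0}$. By \eqref{radii}, both take the values $0,0,-\frac1p,\frac1\nu$ at $z=-a,\frac1a,0,\infty$.

The residue of \eqref{motion} at $z_0$ gives $\partial z_0=-g_0/Q(z_0)$. Hence $(1+it)\sigma=2\partial z_0$ and $t\sigma=2\eta g_0\partial z_0$, so that
\begin{multline}\label{F2}
F=\partial\Big[\frac18\log(r_1r_2)-\frac1{12}\log r-\frac1{32}\log\eta\Big]-\frac18\re\frac{\partial z_0}{z_0-\gamma}\\
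-\frac{3\im\sigma}{64\eta}+\frac{19}{96}\re(g_0\partial z_0)-\epsilon\eta\im\big(g_1(g_0+g_1)\partial z_0\big).
\end{multline}
Polar coordinates about $0$ and $\frac1a$ give
\begin{gather*}
\frac{\im\sigma}\eta=2\re\frac{\partial z_0}{z_0-r}=\partial\log\big(r\sin^2\tfrac\theta2\big),\qquad 2\re(g_0\partial z_0)=\partial\log\big(r\cos^2\tfrac\theta2\big),\\
2\eta\im(g_0g_1\partial z_0)=\partial\log\big(r+r_1+\tfrac1a\big),\qquad 2\eta\im(g_1^2\partial z_0)=-\partial\log\cos^2\tfrac{\theta_1}2 .
\end{gather*}
The value of \eqref{motion} at $z=r$ and its constant Laurent coefficient at $z=\gamma$ give
\[
\frac{\partial\gamma}{r-\gamma}-\frac1\nu=\re\frac{\partial z_0}{z_0-r},\qquad
3\re\frac{\partial z_0}{z_0-\gamma}=\frac{\partial\gamma}{r-\gamma}-\frac1\nu+\partial\log\frac{|z_0-\gamma|^2}{(a+\gamma)(1-a\gamma)} .
\]
By \eqref{radii}, it follows that
\[
3\re\frac{\partial z_0}{z_0-\gamma}=\partial\log\big(\nu^2r_1r_2|z_0-\gamma|^2\sqrt r\sin\tfrac\theta2\big).
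\]
We insert these identities and $\eta=2r\sin\frac\theta2\cos\frac\theta2$ into \eqref{F2}. By \eqref{dict} and \eqref{Tz},
\[
F=\partial\Big[\frac1{12}\log\frac{r_1r_2}{\nu rt^2|z_0-\gamma|}+\frac\epsilon2(S_{nn}-\partial S_n)\Big]=\partial\Big[T+\frac16\partial^2S+\frac\epsilon2(S_{nn}-\partial S_n)\Big].
\]
Since $\epsilon^2=\epsilon$ and $G=\partial S$, the last bracket is $C_0+\frac1{24}\partial G$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCMS} S.-S. Byun, C. Charlier, P. Moreillon and N. Simm, Precise large deviations in geometric last passage percolation, arXiv:2510.17470.

\bibitem{CCPade} C. Charlier and T. Claeys, Counting domino and lozenge tilings of reduced domains with Pad\'e-type approximants, arXiv:2502.19096.

\bibitem{CC} C. Charlier and T. Claeys, Asymptotics for the number of domino tilings of L-shaped Aztec domains, arXiv:2512.20388.

\bibitem{CG} C. Charlier and R. Gharakhloo, Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type potential and Fisher-Hartwig singularities, \emph{Adv. Math.} \textbf{383} (2021), 107672.

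\bibitem{CP13} F. Colomo and A.G. Pronko, Third-order phase transition in random tilings, \emph{Phys. Rev. E} \textbf{88} (2013), 042125.

\bibitem{CP15} F. Colomo and A.G. Pronko, Thermodynamics of the six-vertex model in an L-shaped domain, \emph{Comm. Math. Phys.} \textbf{339} (2015), 699--728.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of the Airy-kernel determinant, \emph{Comm. Math. Phys.} \textbf{278} (2008), 643--678.

\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp, Alternating-sign matrices and domino tilings I, II, \emph{J. Algebraic Combin.} \textbf{1} (1992), 111--132 and 219--234.

\bibitem{FW} P.J. Forrester and N.S. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: $\mathrm{P_{VI}}$, the JUE, CyUE, cJUE and scaled limits, \emph{Nagoya Math. J.} \textbf{174} (2004), 29--114.

\bibitem{HS} L. Haine and J.-P. Semengue, The Jacobi polynomial ensemble and the Painlev\'e VI equation, \emph{J. Math. Phys.} \textbf{40} (1999), 2117--2134.

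\bibitem{JPS} W. Jockusch, J. Propp and P. Shor, Random domino tilings and the arctic circle theorem, arXiv:math/9801068.

\bibitem{J00} K. Johansson, Shape fluctuations and random matrices, \emph{Comm. Math. Phys.} \textbf{209} (2000), 437--476.

\bibitem{J02} K. Johansson, Non-intersecting paths, random tilings and random matrices, \emph{Probab. Theory Related Fields} \textbf{123} (2002), 225--280.

\bibitem{Keller} J.B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} \textbf{10} (1957), 503--510.

\bibitem{KP} A.V. Kitaev and A.G. Pronko, Emptiness formation probability of the six-vertex model and the sixth Painlev\'e equation, \emph{Comm. Math. Phys.} \textbf{345} (2016), 305--354.

\bibitem{LSS} F. Loray, M.-H. Saito and C. Simpson, Foliations on the moduli space of rank two connections on the projective line minus four points, \emph{S\'emin. Congr.} \textbf{27}, Soc. Math. France, 2013.

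\bibitem{Magnus} A.P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials, \emph{J. Comput. Appl. Math.} \textbf{57} (1995), 215--237.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Okamoto} K. Okamoto, Studies on the Painlev\'e equations I. Sixth Painlev\'e equation $\mathrm{P_{VI}}$, \emph{Ann. Mat. Pura Appl.} \textbf{146} (1987), 337--381.

\bibitem{Osserman} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} \textbf{7} (1957), 1641--1647.

\end{thebibliography}
\end{document}
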